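\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Strong coincidence and branch heights]{Strong coincidence, branch heights, and pure discrete spectrum for one-dimensional substitution tiling systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barge proved that a primitive Pisot substitution has a tiling flow with pure discrete spectrum if it is injective on initial letters and constant on final letters. We remove the second hypothesis: under the first alone, pure discrete spectrum is equivalent to strong coincidence of compatible letters. We also attach to every primitive Pisot substitution on $d$ letters at most $d$ branch heights, and prove that the spectrum is pure discrete whenever these are distinct. Both results come from one criterion, which requires neither irreducibility nor unimodularity.
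\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

A primitive substitution $\phi$ on a finite alphabet $\cA$ determines a space $\Omega_\phi$ of tilings of the line, on which $\R$ acts by translation. A basic question is whether the system $(\Omega_\phi,\R)$ has \emph{pure discrete spectrum}, that is, whether it is measurably isomorphic to a rotation flow on a compact abelian group. This can happen only if the inflation $\lambda$, the Perron--Frobenius eigenvalue of the substitution matrix, is a Pisot number (\cite{S}). We then call $\phi$ a \emph{Pisot substitution}. The Thue--Morse substitution shows that the Pisot condition is not sufficient.

The Pisot substitution conjecture (see \cite{ABBLS}) says that it is sufficient when the characteristic polynomial of the matrix is irreducible. The two-letter case is in \cite{BD,HS}, and proofs of the general case have been announced (see \cite{N} and \cite[Remark 1.1]{BMNST}). We make no use of these, and we allow the polynomial to be reducible. In this generality a single substitution can be tested by the overlap algorithm (\cite{S,AL1}), and the constant length case was settled by Dekking (\cite{D}). The results closest to ours are two theorems of Barge. One gives pure discrete spectrum for all Pisot $\beta$-substitutions (\cite{B2}). The other (\cite{B1}) gives it for every primitive Pisot substitution that is \emph{injective on initial letters} and \emph{constant on final letters}. This means that the first letters of the words $\phi(a)$ are all different and their last letters are all the same. We weaken both hypotheses.

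Write $|u|$ for the total length of the tiles that spell a word $u$. Letters $a,b$ are \emph{strongly coincident} (cf.\ \cite{AI}) if $\phi^n(a)=pcs$ and $\phi^n(b)=p'cs'$ for some $n$, some letter $c$, and words with $|p|=|p'|$. They are \emph{compatible} if the distance from the start of a tile of type $a$ to the start of a tile of type $b$ in a tiling lies in the $\Z[1/\lambda]$-module generated by the return vectors. Only compatible letters can be strongly coincident. Strong coincidence of compatible letters is necessary for pure discrete spectrum (cf.\ \cite{AL2}), but in general it is not sufficient. Akiyama (\cite{A}) obtains an equivalent condition by requiring it for many choices of control points at once. We show that for substitutions injective on initial letters the ordinary condition is enough.

\medskip
\noindent{\bf Theorem A} (Theorem \ref{injective} in text): \emph{Let $\phi$ be a primitive Pisot substitution that is injective on initial letters. Then $(\Omega_\phi,\R)$ has pure discrete spectrum if and only if every two compatible letters are strongly coincident.}
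\medskip

One may instead align the tiles at their right ends and test only the letters that are periodic under the final-letter map. If $\phi$ is constant on final letters there is nothing to test, and we recover the theorem of \cite{B1}.

The hypothesis on initial letters cannot simply be dropped. Example \ref{TM} is constant on final letters, has just one pair of letters whose images begin alike, and does not have pure discrete spectrum. What matters is where the images of different letters branch away from each other. Let $L$ be the $\Z[1/\lambda]$-module generated by the tile lengths. We define at most $d=\#\cA$ elements of $\R/L$, the \emph{branch heights} of $\phi$. To describe them concretely, let $M_n(z)$ be the matrix whose $(b,a)$ entry is the sum of $z^{|p|}$ over all factorizations $\phi^n(a)=pbs$. Let $m_j(n)$ be the least exponent of $z$ occurring in a $j\times j$ minor of its first $j$ columns. If $\det M_1(z)\ne0$, the heights are the classes of the numbers $h_j$ given by
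\begin{equation}\label{minors}
h_1+\cdots+h_j=\lim_{n\to\infty}\lambda^{-n}m_j(n),\qquad j=1,\ldots,d,
\end{equation}
and they can be computed exactly (Proposition \ref{compute}).

\medskip
\noindent{\bf Theorem B} (Theorem \ref{distinct} in text): \emph{Let $\phi$ be any primitive Pisot substitution. If its branch heights are distinct in $\R/L$, then $(\Omega_\phi,\R)$ has pure discrete spectrum.}
\medskip

In Theorem A all the heights are $0$, and in Theorem B no two agree. These are the extreme cases of our main result, Theorem \ref{main}. It applies whenever the repeated heights come from \emph{forks}, which are pairs of words $\alpha,\beta$ with $\phi^n(\alpha)=p\alpha\cdots$ and $\phi^n(\beta)=p\beta\cdots$. It says that pure discrete spectrum is then equivalent to a strong coincidence condition on fewer than $2d$ explicit tiles.

The proof has four steps.
\begin{enumerate}
\item If the spectrum is not pure discrete, there are two maximal families of mutually non-coincident strands that agree up to a point $t$ and disagree just after it. By maximality, at least two strands switch at $t$.
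\item Formal sums of tiles form a $d$-dimensional space over a field of generalized power series. Recording where a sum first fails to cancel under substitution gives a valuation on this space, whose invariants are the heights.
\item Recording instead where a sum first fails to cancel up to dense coincidence gives a second valuation. Since $\phi$ scales both by $\lambda$, the second is a quotient of the first. It follows that $t$ is a repeated height.
\item If that height comes from forks, the two switching strands can be identified near $t$, and they violate the coincidence condition.
\end{enumerate}

Several ingredients come from earlier work. The use of a maximal non-coincident family is the idea of \cite{BD}, developed as the coincidence rank in \cite{BBK}. The relation of dense eventual coincidence is taken from \cite{B1}. The matrices $M_n(z)$ are a formal version of the spectral cocycle of \cite{BS}, and forks are analogous to the Nielsen paths of \cite{BH}. Steps (2) and (3) replace the quotient tiling space constructed in \cite{B1}. The only spectral result we use is the overlap criterion, Theorem \ref{overlap}. The proofs are in Section \ref{proof} and applications are in Section \ref{applications}.

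\section{Background and Notation}\label{background}

Throughout, $\phi$ is a primitive Pisot substitution on $\cA=\{1,\ldots,d\}$, $d\ge2$, with inflation $\lambda$. Fix a positive left eigenvector $(\omega_a)$ of its matrix with entries in $\Q(\lambda)$. For a word $u=u_1\cdots u_k$ put $|u|=\sum\omega_{u_i}$, so that $|\phi(u)|=\lambda|u|$.

The \emph{prototile} $\rho_a$ is the interval $[0,\omega_a]$ labeled $a$, and a \emph{tile} is a translate of a prototile. A tile \emph{contains} $t$ if $t$ lies in its support and is not its right endpoint. A \emph{strand} is a finite or infinite set of tiles laid end to end, and $[u]$ is the strand that spells $u$ starting at $0$. Put $\Phi(\rho_a+x)=[\phi(a)]+\lambda x$ and extend $\Phi$ to strands.

None of the notions in this paper changes when $\phi$ is replaced by a power. In Sections \ref{background} and \ref{proof} we may therefore assume the following. The maps sending $a$ to the first letter and to the last letter of $\phi(a)$ are both idempotent. There is a tiling $T$ of $\R$ with $\Phi(T)=T$, with a tile endpoint at $0$, and with each of its finite words occurring in some $\phi^n(a)$. Every finite patch of $T$ recurs with bounded gaps. The space $\Omega_\phi$ is the closure of the translation orbit of $T$, and spectrum refers to its unique invariant measure.

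A \emph{return vector} is a number $x$ such that $T$ and $T+x$ share a tile. If $x$ is a return vector, so is $\lambda x$. Let $\Xi$ be the group generated by the numbers $\lambda^{-n}x$, with $x$ a return vector and $n\ge0$. Put
$$\Lambda=\sum_a\Z\omega_a,\qquad L=\bigcup_{n\ge0}\lambda^{-n}\Lambda .$$
Then $\lambda\Lambda\subset\Lambda$, $\Xi\subset L$, $\lambda\Xi=\Xi$ and $\lambda L=L$.

For a tile $\tau$, let $\delta(\tau)\in\R/\Xi$ be the class of any $y$ with $\tau-y\in T$. Two tiles are \emph{compatible} if they have the same $\delta$. A strand is \emph{admissible} if all its tiles have $\delta=0$; their endpoints then lie in $L$. Every tile of $\Phi(\tau)$ has class $\lambda\delta(\tau)$, so $\Phi$ preserves admissibility.

A \emph{coincidence} of strands $P,P'$ is an interval $\lambda^{-n}\operatorname{spt}(\tau)$ with $\tau\in\Phi^n(P)\cap\Phi^n(P')$; we call $n\ge0$ its level. Multiplication by $\lambda$ is injective on $\R/\Xi$, so tiles that have a coincidence are compatible. Let $J$ be an open interval covered by both strands. We write $P\approx P'$ \emph{on} $J$ if every open subinterval of $J$ contains a coincidence. We say that $P,P'$ are \emph{apart on} $J$ if $J$ contains none.

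A coincidence is subdivided into coincidences of each higher level, so $P\approx P'$ on its interior. Suppose that $P\approx P'$ on $J$ and that $P',P''$ have a coincidence $I\subset J$. Then $I$ contains a coincidence of $P,P'$ of higher level, and this is also a coincidence of $P,P''$. Thus $\approx$ on $J$ is an equivalence relation, and it preserves apartness on $J$.

The following is Solomyak's overlap criterion. Its hypothesis that the return vectors form a Meyer set holds because $\lambda$ is Pisot (see \cite[Section 2]{AL1}).

\begin{theorem}[{\cite{S}, \cite[Theorem 4.7 and Lemma A.9]{LMS}}]\label{overlap}
The system $(\Omega_\phi,\R)$ has pure discrete spectrum if and only if, for every return vector $x$, any tiles $\tau\in T$ and $\tau'\in T+x$ whose interiors meet have a coincidence.
\end{theorem}

\begin{lemma}\label{necessity}
The system $(\Omega_\phi,\R)$ has pure discrete spectrum if and only if $T\approx T+x$ on $\R$ for every return vector $x$. In that case any two compatible tiles satisfy $\tau\approx\tau'$ on the intersection of their interiors.
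\end{lemma}

\begin{proof}
The first statement follows by applying Theorem \ref{overlap} to the return vectors $\lambda^nx$. The set of $x$ with $T\approx T+x$ on $\R$ is a group invariant under multiplication by $\lambda^{\pm1}$, so in the pure discrete case it contains $\Xi$. After a common translation, compatible tiles lie in $T$ and $T+x$ with $x\in\Xi$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

We first find the point at which two strands switch.

\begin{lemma}\label{rank}
There is a largest number $r$ for which some $r$ admissible strands are pairwise apart on some nonempty open interval.
\end{lemma}

\begin{proof}
Let $P_1,\ldots,P_m$ be admissible and pairwise apart on $J$, and fix $t\in J$. Let $\tau_i^n$ be the tile of $\Phi^n(P_i)$ containing $\lambda^nt$. For large $n$ these $m$ tiles are distinct. The left endpoint of $\tau_i^n$ is $\lambda^nx_i+\sum_{k<n}\lambda^k|p_k|$, where $x_i\in L$ is the left endpoint of $\tau_i^0$ and each $p_k$ is a prefix of the image of a letter. For large $n$ this number lies in $\Lambda$. Since $\lambda$ is Pisot, its images under the other embeddings of $\Q(\lambda)$ are then bounded by a constant depending only on $\phi$. It is also within $\max_a\omega_a$ of $\lambda^nt$. As $\Lambda$ is discrete in the Minkowski embedding, the number of such points is bounded in terms of $\phi$ alone. Hence so is $m$.
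\end{proof}

A \emph{stack over} $J$ is a list of $r$ admissible strands that are pairwise apart on $J$. By maximality, an admissible strand covering $J$ has, in each open subinterval of $J$, a coincidence with some member of the stack.

\begin{lemma}\label{switch}
Suppose that $(\Omega_\phi,\R)$ does not have pure discrete spectrum. Then there are numbers $t_-<t<t_+$ and admissible strands $P_1,P_2,P_1',P_2'$ covering $(t_-,t_+)$ such that $P_1,P_2$ are apart on $(t_-,t_+)$ and, for $j=1,2$:
\begin{enumerate}
\item $P_j\approx P_j'$ on $(t_-,t)$, and the two share a tile supported in $(t_-,t)$;
\item there is no $\epsilon>0$ with $P_j\approx P_j'$ on $(t,t+\epsilon)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over every bounded open interval $J$ there is a stack with first member $T$. To see this, take any stack $Q_1,\ldots,Q_r$, over $J_0$ say, and apply $\Phi^n$. For large $n$, primitivity shows that the part of $\Phi^n(Q_1)$ inside $\lambda^nJ_0$ contains a translate of the patch of $T$ that covers $J$. Both patches are admissible, so the translation vector lies in $\Xi$. Translate the whole stack back and replace its first member by $T$.

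By Lemma \ref{necessity} there is a return vector $x$ such that $T$ and $T+x$ are apart on some bounded open interval $I$. Patches of $T$ recur with bounded gaps, so $T$ and $T+x$ share a tile $\tau$ to the left of $I$. Choose $J$ containing $\operatorname{spt}(\tau)$ and $I$. Choose stacks $(P_j)$ and $(P_j')$ over $J$ with $P_1=T$ and $P_1'=T+x$.

Start with the interior of $\tau$ and shrink it $r-1$ times, using maximality. We obtain an open interval on which each $P_j'$ is $\approx$ to some $P_i$. Different $j$ give different $i$, because the $P_j'$ are pairwise apart. Renumber $P_2',\ldots,P_r'$ so that $i=j$, and let $t_-$ be the left end of this interval. Put
$$t=\sup\{s\in J:\ P_j\approx P_j'\text{ on }(t_-,s)\text{ for all }j\}.$$
Then $t_-<t\le\inf I<t_+:=\sup J$, and $P_j\approx P'_j$ on $(t_-,t)$ for all $j$.

By the choice of $t$, property (2) holds for some index $i$. Suppose it holds for no other. Then on some interval $(t,t+\epsilon)$ we have $P_j\approx P_j'$ for all $j\ne i$. On that interval $P_i'$ is apart from every $P_j$ with $j\neq i$, so $P_i'\approx P_i$ there by maximality. This is a contradiction. Hence (2) holds for two indices, which we rename $1$ and $2$. Finally, applying a high power of $\Phi$ to everything turns coincidences in $(t_-,t)$ into shared tiles.
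\end{proof}

Next we define the heights. Let $\F$ be the set of formal sums $f=\sum_{x\in L}f_xz^x$, $f_x\in\Q$, that have only finitely many nonzero terms below any given exponent. This is a field. It is complete for the valuation $v(f)=\min\{x:f_x\ne0\}$, whose value group is $L$. Since $\lambda L=L$, the map $f(z)\mapsto f(z^\lambda)$ is an automorphism of $\F$.

A \emph{gauge} on a finite-dimensional $\F$-space $V$ is a map $g:V\to\R\cup\{\infty\}$ with
$$g(fc)=v(f)+g(c),\qquad g(c+c')\ge\min\{g(c),g(c')\}.$$
Equality holds in the second relation when $g(c)\ne g(c')$. A subspace $W$ carries the restricted gauge, and $V/W$ carries the \emph{quotient gauge} $c+W\mapsto\sup_{u\in W}g(c+u)$. Two gauges that are finite on all nonzero vectors differ by a bounded function; this is the equivalence of norms over a complete field.

Given a basis $c_1,\ldots,c_n$ of $V$, put $V_i=\operatorname{span}(c_1,\ldots,c_i)$ and
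$$h_i=\sup\{g(c_i+u):u\in V_{i-1}\}.$$
Let $H(V)$ be the multiset of the classes in $\R/L$ of those $h_i$ that are finite.

\begin{lemma}\label{JH}
The multiset $H(V)$ does not depend on the basis. For every subspace $W$ we have $H(V)=H(W)\sqcup H(V/W)$.
\end{lemma}

\begin{proof}
Clearly $H(V)$ depends only on the flag $(V_i)$. Any two complete flags are joined by a sequence of flags in which consecutive ones differ in a single subspace. Passing to $V_{i+1}/V_{i-1}$, it is enough to compare the bases $(c,c')$ and $(c',c)$ of a plane.

Suppose that one of $g(c),g(c')$ is infinite, or that they are incongruent modulo $L$. Then $g(fc+f'c')=\min\{g(fc),g(f'c')\}$ for all $f,f'$, and both orders give the values $g(c),g(c')$. Otherwise rescale so that $g(c)=g(c')$. If $g(c'+fc)>g(c')$, then $v(f)=0$, so $g(c+f^{-1}c')=g(c'+fc)$. By symmetry both orders give the same $h_1$ and $h_2$.

For the second statement, use a flag that passes through $W$.
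\end{proof}

Let $\cC$ be the $\F$-space with basis $\rho_1,\ldots,\rho_d$, and identify $z^x\rho_a$ with the tile $\rho_a+x$. An element of $\cC$ is a \emph{chain}: a rational combination of tiles with endpoints in $L$, only finitely many of which begin to the left of any given point. We identify a finite strand having endpoints in $L$ with the sum of its tiles. The map $\Phi$ acts on chains tile by tile, and $\Phi(f(z)c)=f(z^\lambda)\Phi(c)$. A gauge $g$ is \emph{equivariant} if $g(\Phi c)=\lambda g(c)$.

Let $v(c)$ be the leftmost endpoint of a tile of $c$. This is a gauge and $v(\Phi c)\ge\lambda v(c)$. Hence the nondecreasing limit
$$v_\infty(c)=\lim_{n\to\infty}\lambda^{-n}v(\Phi^nc)$$
is an equivariant gauge. For subspaces and quotients of $\cC$, the symbol $H$ will always refer to $v_\infty$. The \emph{branch heights} of $\phi$ are the elements of $H(\cC)$. A real number is a \emph{repeated height} if its class occurs at least twice in $H(\cC)$.

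We now construct a second gauge, which detects the switch of Lemma \ref{switch}. Two strands have the same \emph{right germ} at $t$ if they are $\approx$ on some interval $(t,t+\epsilon)$. \emph{Left germs} are defined likewise. The map $\Phi$ sends germs at $t$ injectively to germs at $\lambda t$.

A left germ at $t$ is \emph{terminal} if $t\in L$ and it is the germ of a tile ending at $t$. If $\phi(a)$ ends in $b$ then so does $\phi(b)$, so tiles of types $a$ and $b$ ending at $t$ have the same left germ. Each terminal germ therefore comes from a letter $b$ with $\phi(b)=\cdots b$. It follows that $\Phi$ maps the terminal germs at $t$ onto those at $\lambda t$. By injectivity, a germ is terminal if and only if its image is.

Let $P$ be a strand with endpoints in $L$, one of whose tiles contains $t$. The \emph{symbol} of $P$ at $t$ is the pair $s_t(P)=(y,y')$ defined as follows. The entry $y'$ is the right germ of $P$ at $t$. The entry $y$ is a special mark $*$ if $P$ begins at $t$ or has a terminal left germ at $t$; otherwise $y$ is the left germ of $P$ at $t$. The purpose of $*$ is to ensure that $s_t(P)=s_t(\tau)$, where $\tau$ is the tile of $P$ containing $t$. For a chain $c=\sum c_\tau\tau$ put
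$$\Theta_t(c)=\sum_{\tau\text{ contains }t}c_\tau\,s_t(\tau),\qquad w(c)=\inf\{t:\Theta_t(c)\ne0\}.$$
The sum is finite and is taken in the $\Q$-space with the symbols at $t$ as a basis. Let $\cN=\{c:w(c)=\infty\}$.

\begin{lemma}\label{gauge}
The function $w$ is an equivariant gauge, and $\Theta_{w(c)}(c)\ne0$ for $c\notin\cN$. Moreover
$$w(c)=\sup_{u\in\cN}v_\infty(c+u).$$
\end{lemma}

\begin{proof}
Suppose $\Theta_t(c)=0$, and group the tiles of $c$ containing $t$ by their right germs. The coefficients in each group sum to $0$. For $s$ slightly larger than $t$, the same tiles contain $s$, and tiles in one group have the same symbol at $s$. So $\Theta_s(c)=0$. Thus a finite infimum is attained.

Translation by $x\in L$ identifies symbols at $t$ with symbols at $t+x$, and this gives $w(fc)=v(f)+w(c)$. The inequality for sums is clear. By the remarks on terminal germs, $\Phi$ induces an injection from symbols at $t$ to symbols at $\lambda t$, and it takes $\Theta_t(c)$ to $\Theta_{\lambda t}(\Phi c)$. So $w$ is an equivariant gauge. From $w\ge v$ we now get $w\ge v_\infty$.

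Let $\bar v(c)=\sup_{u\in\cN}v_\infty(c+u)$. Then $\bar v\le w$, so $\bar v$ and $w$ are gauges on $\cC/\cN$ that are finite on nonzero vectors. Their difference is therefore bounded. Let $\cN_0=\{c:v_\infty(c)=\infty\}\subset\cN$. The map induced by $\Phi$ on $\cN/\cN_0$ is injective and is semilinear with respect to an automorphism of $\F$, so it is onto. Hence
$$\bar v(\Phi c)=\sup_{u\in\cN}v_\infty(\Phi c+\Phi u)=\lambda\bar v(c).$$
For $c\notin\cN$, the numbers $(w-\bar v)(\Phi^nc)=\lambda^n(w-\bar v)(c)$ are bounded. Thus $w(c)=\bar v(c)$.
\end{proof}

For a subspace $W\subset\cC$, define the $\Q$-space
$$S_t(W)=\{\Theta_t(c):c\in W,\ w(c)\ge t\}.$$

\begin{lemma}\label{count}
Let $c_1,\ldots,c_m$ be chains with $w(c_j)\ge t$, and suppose that the $\Theta_t(c_j)$ are linearly independent modulo $S_t(W)$. Then the class of $t$ occurs at least $m$ times in $H(\cC/W)$.
\end{lemma}

\begin{proof}
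By Lemma \ref{gauge}, the quotient gauge of $v_\infty$ on $V=\cC/(W+\cN)$ is $g(c)=\sup_{u\in W}w(c+u)$. Let $c=\sum f_jc_j$ with $\min_jv(f_j)=0$, and let $q_j$ be the constant term of $f_j$. Then $w(c)\ge t$ and $\Theta_t(c)=\sum q_j\Theta_t(c_j)\notin S_t(W)$. If $w(c+u)>t$ for some $u\in W$, then $w(u)\ge t$ and $\Theta_t(c)=-\Theta_t(u)$, which is impossible. So $g(c)=t$.

By scaling, $g(\sum f_jc_j)=t+\min_jv(f_j)$ for all $f_j\in\F$. Hence the $c_j$ are independent in $V$, and a basis that begins with them has $h_1=\cdots=h_m=t$. Finally, $H(V)\subset H(\cC/W)$ by Lemma \ref{JH}.
\end{proof}

\begin{lemma}\label{repeated}
In the situation of Lemma \ref{switch}, there are chains $c_1,c_2$ with $w(c_j)=t$ and
$$\Theta_t(c_j)=s_t(P_j)-s_t(P_j')\ne0.$$
The number $t$ is a repeated height.
\end{lemma}

\begin{proof}
Add up the tiles of $P_j$ from the shared tile through the tile containing $t$. Subtract the corresponding sum for $P_j'$, and call the result $c_j$. The two strands have the same symbol at each point of $(t_-,t)$. At $t$ their symbols have the same first entry and different second entries. This proves the first assertion.

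Suppose $t\notin L$. The first entries of $s_t(P_1)$ and $s_t(P_2)$ are then left germs, and they differ because $P_1,P_2$ are apart. So $\Theta_t(c_1)$ and $\Theta_t(c_2)$ are independent. Suppose instead $t\in L$. Then $\Theta_t(c_1)$ and $\Theta_t(z^t\rho_1)$ are independent, since the first is nonzero with coefficient sum $0$ and the second has coefficient sum $1$. In both cases apply Lemma \ref{count} with $W=0$.
\end{proof}

Lemmas \ref{switch} and \ref{repeated} give Theorem B at once.

\begin{theorem}\label{distinct}
If the primitive Pisot substitution $\phi$ has no repeated height, then $(\Omega_\phi,\R)$ has pure discrete spectrum.
\end{theorem}

It remains to deal with repeated heights. A \emph{fork} is a pair $(\alpha,\beta)$ of nonempty words with different first letters such that
$$\phi^n(\alpha)=p\alpha\alpha',\qquad\phi^n(\beta)=p\beta\beta'$$
for some $n\ge1$ and some possibly empty words $p,\alpha',\beta'$. The words $\alpha,\beta$ need not occur in $T$. The \emph{height} of the fork is $t=|p|/(\lambda^n-1)$; it is unchanged when $n$ is replaced by a multiple. Comparing lengths gives
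\begin{equation}\label{lengths}
(\lambda^n-1)(|\alpha|-t)=|\alpha'|,\qquad(\lambda^n-1)(|\beta|-t)=|\beta'|,
\end{equation}
so $t\le\min\{|\alpha|,|\beta|\}$. The words $\phi^{kn}(\alpha)$ and $\phi^{kn}(\beta)$ have a common prefix of length $(\lambda^{kn}-1)t$, so $[\alpha]\approx[\beta]$ on $(0,t)$.

A \emph{forest of forks} is a list $\cF$ of $k\ge0$ forks whose pairs of first letters are distinct edges of an acyclic graph on $\cA$. Let $t_1,\ldots,t_k$ be their heights and put $t_0=0$. Lemma \ref{rays} shows that $t_0,\ldots,t_k$ all occur in $H(\cC)$, counted with multiplicity. We say that $\cF$ \emph{accounts for} $t$ if the multiplicity of $t+L$ in $H(\cC)$ is exactly $\#\{i:t_i\in t+L\}$. In particular, a forest with $k=d-1$ accounts for every height.

The \emph{stems} of $\cF$ are the following tiles:
\begin{itemize}
\item for each fork $(\alpha,\beta)\in\cF$ of height $t>0$, the tile of $[\alpha]-t$ that covers a small interval $(-\epsilon,0)$; this stem has height $t$;
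\item for each letter $b$ that is periodic under the final-letter map, the tile $\rho_b-\omega_b$; this stem has height $0$.
\end{itemize}
Pass to a power of $\phi$ so that $n=1$ for every fork in $\cF$. Then $[\alpha]-t\subset\Phi([\alpha]-t)$, and so
\begin{equation}\label{fixed}
\tau\in\Phi(\tau)\quad\text{for every stem }\tau.
\end{equation}
Let $\gamma_i=[\alpha]-[\beta]\in\cC$ for the $i$th fork. Let $\gamma_0=\rho_a$, where $a$ is a letter with $\phi(a)=a\cdots$.

\begin{lemma}\label{rays}
There is a subspace $W\subset\cC$ such that $H(W)$ consists of the classes of $t_0,\ldots,t_k$, and such that, for each $t$, the space $S_t(W)$ is contained in the span of the vectors $\Theta_t(z^{t-t_i}\gamma_i)$ with $t_i\in t+L$.
\end{lemma}

\begin{proof}
Let $\Psi_i=z^{-(\lambda-1)t_i}\Phi$, noting that $(\lambda-1)t_i\in L$. Then $\Psi_i\gamma_i=\gamma_i+\gamma_i'$, where $\gamma_i'=z^{|\alpha|}[\alpha']-z^{|\beta|}[\beta']$ for $i\ge1$. By \eqref{lengths} we have $v(\gamma_i')>t_i$, and the same is clear for $i=0$. Also $v(\Psi_ic)-t_i\ge\lambda(v(c)-t_i)$ for all $c$. So the series
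$$\Gamma_i=\gamma_i+\sum_{n\ge0}\Psi_i^n\gamma_i'$$
converges, and
$$\Phi\Gamma_i=z^{(\lambda-1)t_i}\Gamma_i,\qquad v(\Gamma_i-\gamma_i)>t_i.$$
Let $W$ be the span of the $\Gamma_i$.

No $\Gamma_i$ has a negative exponent. The constant term of $\Gamma_0$ is a prototile, and those of the other $\Gamma_i$ are the differences $\rho_a-\rho_b$ along the edges of an acyclic graph. These constant terms are linearly independent, so $v(\sum f_i\Gamma_i)=\min_iv(f_i)$. Applying this to $\Phi^n(\sum f_i\Gamma_i)$ gives
$$v_\infty\Big(\sum f_i\Gamma_i\Big)=\min_i\,(v(f_i)+t_i).$$
This identifies $H(W)$ and shows that $w(\Gamma_i)\ge t_i$.

Choose $I\subset\{0,\ldots,k\}$ so that the $\Gamma_i$, $i\in I$, form a basis of $W$ modulo $W\cap\cN$. Fix $s\in\R$. Let $u$ be a nontrivial rational combination of the chains $z^{s-t_i}\Gamma_i$ with $i\in I$ and $t_i\in s+L$. Then $w(u)<\infty$ and $\Phi u=z^{(\lambda-1)s}u$. Equivariance gives $\lambda w(u)=(\lambda-1)s+w(u)$. Hence $w(u)=s$ and $\Theta_s(u)\ne0$.

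Now let $c\in W\setminus\cN$. Since every $\Theta_t$ vanishes on $\cN$, we may assume $c=\sum_{i\in I}f_i\Gamma_i$. Put $s=\min_{i\in I}(v(f_i)+t_i)$. The leading terms of $c$ form a chain $u$ of the kind just considered, and $w(c-u)>s$. Thus $w(c)=s$ and $\Theta_s(c)=\Theta_s(u)$. So if $w(c)\ge t$, then $\Theta_t(c)$ is a rational combination, possibly zero, of the vectors $\Theta_t(z^{t-t_i}\Gamma_i)=\Theta_t(z^{t-t_i}\gamma_i)$.
\end{proof}

\begin{theorem}\label{main}
Let $\phi$ be a primitive Pisot substitution, and let $\cF$ be a forest of forks that accounts for every repeated height. Then $(\Omega_\phi,\R)$ has pure discrete spectrum if and only if every two compatible stems of $\cF$ of repeated height have a coincidence in $(-\infty,0)$.
\end{theorem}

\begin{proof}
All stems cover some interval $(-\epsilon,0)$, so the condition is necessary by Lemma \ref{necessity}.

Suppose the spectrum is not pure discrete. Take $t$, $P_j$ and $c_j$ from Lemmas \ref{switch} and \ref{repeated}, and take $W$ from Lemma \ref{rays}. The height $t$ is repeated, so $\cF$ accounts for it. By Lemma \ref{JH}, its class does not occur in $H(\cC/W)$. Lemma \ref{count} with $m=1$ then gives $\Theta_t(c_j)\in S_t(W)$ for $j=1,2$. By Lemma \ref{rays},
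\begin{equation}\label{occurs}
s_t(P_j)\text{ occurs in }\Theta_t(z^{t-t_i}\gamma_i)\text{ for some }i\text{ with }t_i\in t+L.
\end{equation}

We claim that $P_j$ has the same left germ at $t$ as $\tau_j+t$, for some stem $\tau_j$ with height in $t+L$. If the first entry of $s_t(P_j)$ is $*$, then $t\in L$ and the left germ of $P_j$ is terminal, so a stem of height $0$ will do. Otherwise $t_i>0$ in \eqref{occurs}. The left germ is then that of $[\alpha]+t-t_i$ or of $[\beta]+t-t_i$, where $(\alpha,\beta)$ is the $i$th fork. These two germs are equal, so the stem of that fork will do.

Each $\tau_j+t$ has a coincidence with an admissible strand, so $\tau_1$ and $\tau_2$ are compatible. Since $P_1,P_2$ are apart, $\tau_1,\tau_2$ are apart on some interval $(-\epsilon,0)$. If they had a coincidence $I\subset(-\infty,0)$, then by \eqref{fixed} every $\lambda^{-n}I$ would also be a coincidence, which is impossible. So the condition fails.
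\end{proof}

\begin{theorem}\label{injective}
Let $\phi$ be a primitive Pisot substitution that is injective on initial letters. The following are equivalent.
\begin{enumerate}
\item $(\Omega_\phi,\R)$ has pure discrete spectrum.
\item Whenever $\rho_a$ and $\rho_b$ are compatible, they have a coincidence.
\item Whenever $a,b$ are periodic under the final-letter map and the tiles $\rho_a-\omega_a$ and $\rho_b-\omega_b$ are compatible, these tiles have a coincidence.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{necessity} shows that (1) implies (2) and (3). After passing to a power, $\phi(a)=a\cdots$ for all $a$. The pairs $(a,1)$, $a\ne1$, then form a forest of $d-1$ forks of height $0$. It accounts for every height, and its stems are the tiles in (3). So (3) implies (1) by Theorem \ref{main}.

Suppose (1) fails. For this forest, \eqref{occurs} shows that $P_j$ has the same right germ at $t$ as some tile $\rho_{a_j}+t$. As before, $\rho_{a_1}$ and $\rho_{a_2}$ are compatible, and they are apart on some interval $(0,\epsilon)$. Since $\rho_a\in\Phi(\rho_a)$ for all $a$, they have no coincidence at all. So (2) fails.
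\end{proof}

\begin{remark}
Reversing all words does not affect pure discreteness, so each result has a mirror image. Theorem \ref{main} does not cover every Pisot substitution. It says nothing when no forest of forks accounts for the repeated heights, and we have no comparable criterion in that case.
\end{remark}

\section{Applications}\label{applications}

\subsection{Products with arbitrary final letters}
The Arnoux--Rauzy, Brun and Jacobi--Perron substitutions treated in \cite{B1} are products of substitutions that are injective on initial letters. For such products, one factor with visible coincidences suffices, and the final letters need never merge.

\begin{corollary}
Let $\phi$ be a primitive Pisot substitution that is a composition of substitutions on $\cA$, each injective on initial letters. Suppose that one factor $\psi$ has the following property: for all letters $a,b$ we can write $\psi(a)=pcs$ and $\psi(b)=p'cs'$, with $c$ a letter and $s'$ a rearrangement of $s$. Then $(\Omega_\phi,\R)$ has pure discrete spectrum. The same holds if instead, for all $a,b$, the word $p'$ is a rearrangement of $p$.
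\end{corollary}

\begin{proof}
Write $\phi=\chi\circ\psi\circ\eta$, and apply the hypothesis to the last letters of $\eta(a)$ and $\eta(b)$. Then $\phi(a)$ ends in $\chi(c)\chi(s)$ and $\phi(b)$ ends in $\chi(c)\chi(s')$, with $|\chi(s)|=|\chi(s')|$. So (3) of Theorem \ref{injective} holds. In the second case use first letters and (2).
\end{proof}

\begin{example}
The restriction to compatible letters in Theorem \ref{injective} is needed. For $0\mapsto010$, $1\mapsto102$, $2\mapsto201$, the letter $0$ occupies every other position and $\Xi=2\Z[1/3]$. The only distinct compatible letters are $1$ and $2$, and they are strongly coincident. So the spectrum is pure discrete, in agreement with \cite{D}, although $0$ and $1$ are not strongly coincident.
\end{example}

\subsection{Computing the heights}
The columns of the matrix $M_n(z)$ of Section \ref{intro} are the chains $\Phi^n\rho_a$. Put $\nu=v(\det M_1(z))$. Since $M_1(1)$ is the substitution matrix, $\nu$ is finite whenever that matrix is nonsingular.

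\begin{proposition}\label{compute}
Suppose $\nu<\infty$, and let $h_1,\ldots,h_d$ be the numbers defined by $v_\infty$ and the basis $\rho_1,\ldots,\rho_d$. Then \eqref{minors} holds, and $h_1+\cdots+h_d=\nu/(\lambda-1)$. The $h_j$ lie in $\Q(\lambda)$ and can be computed in finitely many steps.
\end{proposition}

\begin{proof}
For independent chains $c_1,\ldots,c_j$, let $m(c_1,\ldots,c_j)$ be the least valuation of their $j\times j$ minors. We claim that
$$m(c_1,\ldots,c_j)-m(c_1,\ldots,c_{j-1})=\sup\{v(c_j+u):u\in\operatorname{span}(c_1,\ldots,c_{j-1})\}.$$
Choose $j-1$ rows on which the minor of $c_1,\ldots,c_{j-1}$ has least valuation, and change basis in their span to make this block the identity. By Cramer's rule all their entries then have $v\ge0$. Subtract a combination of them from $c_j$ so that it vanishes in these rows. Both sides now equal $v(c_j)$.

Apply the claim to $c_i=\Phi^n\rho_i$, divide by $\lambda^n$, and let $n\to\infty$. The limit defining $v_\infty$ is nondecreasing, so it commutes with the supremum. This gives \eqref{minors}. The formula for the sum follows from $\det M_n(z)=\prod_{i<n}\det M_1(z^{\lambda^i})$. As $h_j\ge0$, every $h_j$ is finite.

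Define $v$ and $v_\infty$ on $\bigwedge^j\cC$ as on $\cC$, and let $c=\rho_1\wedge\cdots\wedge\rho_j$. By \eqref{minors}, $h:=h_1+\cdots+h_j$ equals $v_\infty(c)$. Linear algebra gives a nontrivial relation $\sum_if_i\Phi^ic=0$, with $0\le i\le\binom dj$ and each $f_i$ a finite sum. The minimum of $v(f_i)+\lambda^ih$ must be attained twice, which places $h$ in an explicit finite subset of $\Q(\lambda)$. The entries of $M_1(z)^{-1}$ have valuation at least $-\nu$, so $v(\Phi u)\le\lambda v(u)+j\nu$ on $\bigwedge^j\cC$. Hence
$$0\le h-\lambda^{-n}m_j(n)\le\frac{j\nu}{\lambda^{n}(\lambda-1)},$$
and for large $n$ this singles out $h$.
\end{proof}

When injectivity on initial letters only just fails, one determinant is all that is needed.

\begin{corollary}\label{one}
Let $\phi$ be a primitive Pisot substitution for which exactly $d-1$ letters are periodic under the initial-letter map. If $\nu$ is finite and $\nu\notin(\lambda-1)L$, then (1) and (3) of Theorem \ref{injective} are equivalent. In particular, the spectrum is pure discrete if $\phi$ is also constant on final letters.
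\end{corollary}

\begin{proof}
The periodic letters give a forest of $d-2$ forks of height $0$, so $d-1$ of the heights are $0$. By Proposition \ref{compute}, the last one is the class of $\nu/(\lambda-1)$, which is not $0$. So the forest accounts for every repeated height. Apply Theorem \ref{main} and Lemma \ref{necessity}.
\end{proof}

\begin{example}\label{TM}
The condition on $\nu$ cannot be omitted. Let
$$\phi(1)=13,\qquad\phi(2)=2123,\qquad\phi(3)=213123.$$
Here $\lambda=4$ and $\omega=(1,2,3)$. The substitution is constant on final letters, and $1,2$ are fixed by the initial-letter map. The word $\phi^2(1)$ exhibits the return vectors $6$ and $7$, so $\Xi=L=\Z[1/2]$ and $\rho_1,\rho_2$ are compatible.

The coding $1\mapsto a$, $2\mapsto ba$, $3\mapsto bba$ intertwines $\phi$ with the square $\mu:a\mapsto abba$, $b\mapsto baab$ of the Thue--Morse substitution. The words $\mu^n(a)$ and $\mu^n(b)$ differ in every position, so $\rho_1,\rho_2$ have no coincidence. By Lemma \ref{necessity}, the spectrum is not pure discrete. In this example $\nu=3=\lambda-1$. The pair $(2,3)$ is a fork of height $1\in L$, and condition (3) overlooks its stem.
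\end{example}

\subsection{Prescribed prefixes}
A short prefix of each image can force pure discrete spectrum, however the remaining letters are ordered.

\begin{corollary}\label{prefix}
Let $\phi$ be a primitive Pisot substitution, $c$ a letter, and $N\ge2$ an integer such that $m\omega_c\notin(\lambda-1)L$ for $0<m<N$. Suppose that $\phi(c)$ begins with $c^N$ and that, for each $a\ne c$, the word $\phi(a)$ begins with $c^{n_a}a$, where $0<n_a<N$. Then $(\Omega_\phi,\R)$ has pure discrete spectrum.
\end{corollary}

\begin{proof}
The pairs $(c,a)$, $a\ne c$, form a forest of $d-1$ forks. Their heights are $t_a=n_a\omega_c/(\lambda-1)$ and their stems are $\rho_c-t_a$. No $t_a$ lies in $L$, so $0$ is not repeated. Compatible stems have heights congruent modulo $L$. If $t_a-t_b\in L$, then $n_a=n_b$ and the two stems are the same tile. So Theorem \ref{main} applies.
\end{proof}

For fixed $N$, the arithmetic hypothesis holds for all large powers of any primitive matrix with Pisot inflation. Indeed, suppose that $y=m\omega_c/(\lambda^n-1)$ lies in $L$, with $0<m<N$. Then $y\equiv\lambda^{nk}y$ modulo $\Lambda$ for all $k$, so $y\in\Lambda\setminus\{0\}$. The field norms of such elements are bounded away from $0$, while the norm of $y$ tends to $0$ as $n\to\infty$.

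\begin{example}
Let $d\ge3$ and $k=2d-2$. For $a<d$, let $\phi(a)$ be any word that consists of $k$ copies of $a$ and $4d-3$ copies of $d$, and begins with $d^{\,a}a$. Let $\phi(d)$ be any word that consists of $k$ copies of $d$ and one copy of each other letter, and begins with $d^{\,d}$. The eigenvalues of the matrix are $k\pm\sqrt{k^2+d-1}$, together with $k$ repeated $d-2$ times. So $\lambda$ is a quadratic Pisot number, and there are $d-2$ further expanding eigenvalues.

Here $\omega_1=\cdots=\omega_{d-1}$ and $\Lambda=\Z\omega_1\oplus\Z\omega_d$, with
$$(\lambda-1)\omega_1=(2d-3)\omega_1+(4d-3)\omega_d,$$
$$(\lambda-1)\omega_d=(d-1)\omega_1+(2d-3)\omega_d.$$
The homomorphism $\Lambda\to\Z/(5d-6)\Z$ with $\omega_1\mapsto3$ and $\omega_d\mapsto1$ kills both of these. It therefore extends to $L$ and kills $(\lambda-1)L$. Hence Corollary \ref{prefix} applies with $c=d$ and $N=d$, and all of these substitutions have tiling dynamical systems with pure discrete spectrum.
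\end{example}

\end{document}
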